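\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hs}{{\dot H^\sigma}}
\newcommand{\one}{\mathbf 1}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stability of self-similar blowup for NLS]{A short proof of finite-codimensional stability of self-similar blowup for mass supercritical NLS}
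\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Li proved that self-similar blowup profiles of the focusing nonlinear Schr\"odinger equation with $0<s_c<1$ are asymptotically stable along a Lipschitz manifold of finite codimension in $\dot H^\sigma$, for $0<\sigma-s_c\ll1$. We give a short proof of this theorem for all dimensions and powers, with the same decay rate and with convergence of the remainder at the blowup time. We invert the linearized Duhamel equation on the whole time axis by Plancherel's theorem, in a space without spatial derivatives. The part of the solution at negative times supplies the finite-dimensional correction of the initial datum. The spectral analysis of the linearized operator and the operator-valued Wiener theorem are no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $d\ge1$, $p>1$ and $f(z)=|z|^{p-1}z$. We study
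\begin{equation}\tag{NLS}\label{NLS}
i\pa_tu+\Delta u+f(u)=0,\qquad u|_{t=0}=u_0,
\end{equation}
on $\RR^d$, in the range
\[
0<s_c:=\frac d2-m<1,\qquad m:=\frac2{p-1}.
\]
For $b>0$ and $T=\frac1{2b}$, the self-similar variables are
\begin{equation}\label{variables}
u(t,x)=\lambda^{-m}e^{i\tau}v\Big(\tau,\frac x\lambda\Big),\qquad \lambda=\sqrt{2b(T-t)}=e^{-b\tau}.
\end{equation}
The origin of $\tau$ is chosen so that $v(0)=u_0$. A \emph{profile} is a $C^2$ solution $Q$ of
\begin{equation}\label{profile}
\Delta Q-Q+ib\Lambda Q+f(Q)=0,\qquad \Lambda=m+y\cdot\nabla,
\end{equation}
such that
\begin{equation}\label{decay}
0<|Q(y)|\lesssim\la y\ra^{-m},\qquad |\nabla Q(y)|\lesssim\la y\ra^{-1}|Q(y)|.
\end{equation}
Taking $v\equiv Q$ in \eqref{variables} gives an exact solution of \eqref{NLS}, which we call $U$. The profiles in \cite{Li} are smooth, radial and nowhere zero, with $|y|^m|Q|\to c>0$ and $|\nabla Q|=O(|y|^{-m-1})$ at infinity. They therefore satisfy \eqref{decay}.

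\subsection{Self-similar blowup and its stability}\mbox{}

\noindent\emph{Profiles.} Bahri, Martel and Rapha\"el \cite{BMR} constructed profiles for small $s_c$. Computer-assisted constructions covering $d=p=3$ are due to Donninger and Sch\"orkhuber \cite{DS} and to Dahne and Figueras \cite{DF}. Nearby powers are treated in \cite{DL}.

\smallskip
\noindent\emph{Dynamics.} Merle, Rapha\"el and Szeftel \cite{MRS} found stable blowup at the self-similar rate for small $s_c$, without identifying a limiting profile. Li \cite[Theorem 1.1]{Li} proved finite-codimensional asymptotic stability of profiles for all $0<s_c<1$, and then studied mode stability for small $s_c$ in \cite{LiMode}.

\smallskip
\noindent\emph{Methods.} The proof in \cite{Li} goes through Strichartz estimates for the linearized operator. These rest on extended resolvent families, weighted commutator estimates, regularity of Riesz projections, a formula for the essential spectral projection, and Beceanu's Wiener theorem \cite{Be}. For polynomial nonlinearities at high regularity one can instead use compact perturbations of semigroups in a Banach algebra, as Buck, Carballeira, G\'omez-Serrano and Shi \cite{BCGS} do for the defocusing energy supercritical equation. That argument does not cover $\Hs$ data with $\sigma$ near $s_c$, or general $p$.

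\subsection{Main results}
Set
\[
r=p+1,\qquad \alpha=\frac d2-\frac dr,\qquad \kappa=\min\{1,p-1\},\qquad \mu=b(\sigma-s_c).
\]
The identity $(p+1)\alpha=(p-1)s_c+2$ shows that $s_c<\alpha<1$, and clearly $\alpha<\frac d2$. We identify $\CC$ with $\RR^2$ and write $V=f'(Q)$ for the real differential of $f$ at $Q$. The linearized operator is the $\RR$-linear operator
\[
L=i(\Delta-1)-b\Lambda+iV.
\]

\begin{theorem}[Finite-codimensional asymptotic stability]\label{main}
Let $d\ge1$, $0<s_c<1$, $b>0$, and let $Q$ satisfy \eqref{profile} and \eqref{decay}. There is a set $\calE\subset(s_c,\alpha)$, with $\calE\cap(s_c,\sigma_1]$ finite for each $\sigma_1<\alpha$, such that the following holds for all $\sigma\in(s_c,\alpha)\setminus\calE$. In particular, it holds whenever $0<\sigma-s_c\ll1$.
\begin{enumerate}
\item[\rm(i)] {\rm Lipschitz manifold:} There are a splitting $\Hs=X_u\oplus X_{cs}$ into closed real subspaces with $\dim X_u<\infty$, a ball $\mathcal B\subset X_{cs}$ centered at $0$, and a map $\Phi:\mathcal B\to X_u$ with $\Phi(0)=0$ and
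\begin{equation}\label{lip}
\|\Phi(\zeta)-\Phi(\tilde\zeta)\|_\Hs\lesssim\big(\|\zeta\|_\Hs+\|\tilde\zeta\|_\Hs\big)^\kappa\|\zeta-\tilde\zeta\|_\Hs .
\end{equation}
We set $\calM=\{Q+\zeta+\Phi(\zeta):\zeta\in\mathcal B\}$.
\item[\rm(ii)] {\rm Self-similar blowup:} For $u_0=Q+\zeta+\Phi(\zeta)\in\calM$, the solution of \eqref{NLS} blows up at $T=\frac1{2b}$. It has the form \eqref{variables} with $v=Q+\e$ and
\begin{equation}\label{rate}
\|\e(\tau)\|_\Hs\lesssim(T-t)^{\frac{\sigma-s_c}2}\|\zeta\|_\Hs .
\end{equation}
\item[\rm(iii)] {\rm Limit of the remainder:} $u(t)-U(t)$ converges in $\Hs$ to some $u_*$ as $t\to T$.
\item[\rm(iv)] {\rm Tangent space:} The projection onto $X_u$ along $X_{cs}$ is the Riesz projection of $L$ on $\Hs$ for the part of its spectrum in $\{\Re z>-\mu\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}:
\begin{enumerate}
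\item[\rm(i)] {\rm Finite energy data:} $\calM$ contains a $C_c^\infty$ function near which $\calM\cap H^1$ is a Lipschitz submanifold of $H^1$ of codimension $\dim X_u$.
\item[\rm(ii)] {\rm Conditional stability:} Assume mode stability, in the form
\[
X_u=\operatorname{span}_\RR\{iQ,\Lambda Q,\pa_1Q,\dots,\pa_dQ\}.
\]
If $\|u_0-Q\|_\Hs$ is small, then $e^{i\gamma_0}\lambda_0^mu_0(\lambda_0\cdot+x_0)\in\calM$ for some parameters with $|\lambda_0-1|+|x_0|+|\gamma_0|\lesssim\|u_0-Q\|_\Hs$.
\end{enumerate}
\end{corollary}

\noindent\emph{Comments on Theorem \ref{main}.}

\smallskip
\noindent\emph{1. Relation to \cite{Li}.} The theorem contains \cite[Theorem 1.1]{Li} and its precise form \cite[Theorem 6.4]{Li}. The complexification of $L$ is $i\mathcal H$, where $\mathcal H$ is the matrix operator used there. The Strichartz theorem for general potentials and the finer $H^1$ asymptotics in \cite{Li} are separate statements, which we neither use nor reprove.

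\smallskip
\noindent\emph{2. The Lipschitz estimate.} For $p<2$ the nonlinearity need not be Lipschitz in Sobolev norms of positive order; see \cite{CFH}. In \cite[Section 6.2, Step 3]{Li}, a Lebesgue bound for the difference of two nonlinear terms is turned into a Sobolev bound by the inverse mapping theorem. We could not justify that step, because the two norms are not equivalent. Here differences of solutions are measured only in $L^r$, which suffices since $X_u$ is finite-dimensional.

\smallskip
\noindent\emph{3. Sources of the ideas.} From \cite{Li} we keep the exponential dispersion of the free flow, which goes back to Carles \cite{Ca}, and the factorization of the potential, used there following \cite{Be}. We also keep the choice of $\sigma$ away from exceptional values and the use of $Q\ne0$ in Taylor expansions. Combining a factorized potential with Plancherel's theorem in time is an idea of Kato \cite{K66}. The link between dichotomies and invertibility on the whole line is classical; see \cite{LT} and its references. Contraction in a weaker metric and finite-difference norms come from the Cauchy theory \cite{K87,CW90}, and $L^{p+1}$ was used for forward self-similar solutions in \cite{CW98}. Corollary \ref{cor} follows the matching and localization arguments of \cite{Li,BCGS}.

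\subsection{Outline of the proof and the paper}\mbox{}

\noindent\emph{Step 1. Free flow.} In Section \ref{s2} we estimate the free group $S(\tau)$ in self-similar variables. It decays exactly like $e^{-\mu\tau}$ on $\Hs$, and strictly faster from $L^{r'}$ to $L^r$.

\smallskip
\noindent\emph{Step 2. Linearized flow.} In Section \ref{s3} we write $V=V_1V_2$ and consider the time convolution $\calK$ with kernel $V_2\,iS(\tau)V_1$. Up to a small error, this kernel is smooth and compactly supported in all variables. This one fact gives the invertibility of $I-\calK$ on the whole line, the regularity of the inverse, and the finite dimension of $X_u$.

\smallskip
\noindent\emph{Step 3. Nonlinear flow.} Section \ref{s4} concludes with a contraction argument.

\smallskip
Apart from basic functional analysis, we use only the dispersive estimate for $e^{it\Delta}$, the Sobolev inequality and the analytic Fredholm theorem.

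\subsection{Notations}
Throughout, $s_c<\sigma<\alpha$. We set
\[
\theta=1-\frac\sigma\alpha\in(0,1),\qquad q=2+(p-1)\theta,\qquad a=\frac q\theta ,
\]
so that
\begin{equation}\label{exponents}
q\alpha=2-(p-1)(\sigma-s_c)<2,\qquad \frac{p-1}a=1-\frac2q,\qquad \frac pa<1 .
\end{equation}
We write $\|\cdot\|_n$ for the norm of $L^n(\RR^d)$, $n'$ for the conjugate exponent, and $D=|\nabla|$. With $\delta_hg=g(\cdot+h)-g$, the Besov space $B^n$ has the norm
\[
\|g\|_{B^n}=\|g\|_n+[g]_n,\qquad [g]_n^2=\int_{\RR^d}\|\delta_hg\|_n^2\,d\nu(h),\qquad d\nu=\frac{dh}{|h|^{d+2\sigma}} .
\]
By Plancherel's theorem $[g]_2=c\|D^\sigma g\|_2$, so $B^2=H^\sigma$. We view $\Hs$ as a subspace of $L^{2d/(d-2\sigma)}$. A statement involving $E^n$ is asserted both for the scale $E^n=L^n$ and for the scale $E^n=B^n$.

Functions of $\tau$ are defined on $\RR$, and $\one_\pm$ is the indicator of $\{\pm\tau>0\}$. For a Banach space $E$ we put
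\[
\|F\|_{L^c_\mu E}=\|e^{\mu\tau}F\|_{L^c(\RR;E)},\qquad Y(E)=L^2_\mu E\cap L^q_\mu E,\qquad Y'(E)=L^2_\mu E+L^{q'}_\mu E .
\]
The perturbation will lie in
\[
Z=\{\e\in Y(B^r)\cap L^\infty_\mu\Hs:\ \e=\one_+\e\}.
\]

\section{The free evolution}\label{s2}

\subsection{Self-similar dispersion}
For $\tau\in\RR$, let $\lambda=e^{-b\tau}$ and $t=(1-\lambda^2)/(2b)$ as in \eqref{variables}, and define
\begin{equation}\label{group}
W(\tau)g=e^{-i\tau}\lambda^{d/2}(e^{it\Delta}g)(\lambda\,\cdot),\qquad S(\tau)=e^{bs_c\tau}W(\tau).
\end{equation}
Since $t(\tau+s)=t(s)+\lambda(s)^2t(\tau)$, both are groups. The group $W$ is unitary on $L^2$, and the generator of $S$ is $i(\Delta-1)-b\Lambda$. By scaling,
\begin{equation}\label{commute}
D^\sigma S(\tau)=e^{-\mu\tau}W(\tau)D^\sigma,\qquad \delta_hW(\tau)=W(\tau)\delta_{\lambda h}.
\end{equation}
In particular $e^{\mu\tau}S(\tau)$ is unitary on $\Hs$. As $t/\lambda=b^{-1}\sinh b\tau$, the dispersive estimate $\|e^{it\Delta}\|_{L^{n'}\to L^n}\lesssim|t|^{-\gamma}$ becomes
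\begin{equation}\label{disp}
\|W(\tau)\|_{L^{n'}\to L^n}\lesssim|\sinh b\tau|^{-\gamma},\qquad \gamma=\frac d2-\frac dn,\quad n\ge2 .
\end{equation}
The Duhamel operator is
\[
\calD F(\tau)=i\int_{-\infty}^\tau S(\tau-s)F(s)\,ds .
\]

\begin{lemma}[Free estimates]\label{free}
Let $k(\tau)=e^{b\sigma\tau}(\sinh b\tau)^{-\alpha}$. Then $k\in(L^1\cap L^{q/2})(0,\infty)$, and
\begin{gather}
e^{\mu\tau}\|S(\tau)\|_{E^{r'}\to E^r}\lesssim k(\tau)\quad(\tau>0),\qquad \|\calD F\|_{Y(E^r)}\lesssim\|F\|_{Y'(E^{r'})},\label{inhom}\\
\|S(\cdot)\zeta\|_{Y(B^r)}\lesssim\|\zeta\|_\Hs,\label{hom}\\
\Big\|\int_IS(-s)F(s)\,ds\Big\|_\Hs\lesssim\|\one_IF\|_{Y'(B^{r'})}\quad\text{uniformly in intervals }I\subset\RR.\label{dual}
\end{gather}
For $F\in Y'(B^{r'})$, the last integral depends continuously in $\Hs$ on the endpoints of $I$ in $[-\infty,\infty]$.
\end{lemma}

\begin{proof}
The integrability of $k$ follows from $\sigma<\alpha<2/q$. The first bound in \eqref{inhom} follows from \eqref{disp} and \eqref{commute}; the seminorm gains the factor $\lambda^\sigma\le1$. Young's inequality then gives the second.

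Let $c\in\{2,q\}$ and $2<n\le r$. The right side of \eqref{disp} belongs to $L^{c/2}(\RR)$. Expanding the square and using Young's inequality, we obtain the first of the two dual estimates
\begin{equation}\label{TT}
\Big\|\int W(-s)F(s)\,ds\Big\|_2\lesssim\|F\|_{L^{c'}L^{n'}},\qquad \|W(\cdot)g\|_{L^cL^n}\lesssim\|g\|_2 .
\end{equation}
Take $n$ with $\frac d2-\frac dn=\alpha-\sigma$. The Sobolev inequality and \eqref{commute} give
\[
e^{\mu\tau}\|S(\tau)\zeta\|_r\lesssim\|W(\tau)D^\sigma\zeta\|_n,\qquad
e^{\mu\tau}[S(\tau)\zeta]_r=\|W(\tau)\delta_h\zeta\|_{L^2(d\nu;L^r)} .
\]
So \eqref{hom} follows from \eqref{TT} and Minkowski's inequality, as $c\ge2$.

For bounded $I$, the integral in \eqref{dual} lies in $L^2$ by \eqref{TT}. By \eqref{commute}, \eqref{TT} and Minkowski's inequality with $c'\le2$,
\[
\Big[\int_IS(-s)F\,ds\Big]_2\lesssim\big\|e^{-bs_cs}\|\delta_{e^{bs}h}F(s)\|_{r'}\big\|_{L^2(d\nu;L^{c'}(I))}\le\big\|e^{\mu s}[F(s)]_{r'}\big\|_{L^{c'}(I)} .
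\]
This is \eqref{dual} for bounded $I$. Since $c'<\infty$, it also gives continuity in the endpoints and the Cauchy criterion at $\pm\infty$.
\end{proof}

\subsection{Duhamel formulation}\label{s22}
A \emph{solution} of \eqref{NLS} on $[0,T)$ is a function $u\in C([0,T);\Hs)\cap L^a_{\rm loc}([0,T);L^r)$ that satisfies Duhamel's formula. Since $2/a>\alpha-\sigma$, the Sobolev inequality shows that this class contains the solutions with locally finite $\Hs$ Strichartz norms.

Solutions in this class are unique. Indeed, suppose $u$ and $\tilde u$ agree up to the left endpoint of a compact interval $I\subset[0,T)$. We have $t^{-\alpha}\in L^{q/2}(0,T)$, so the dispersive estimate, Young's inequality and \eqref{exponents} give
\[
\|u-\tilde u\|_{L^a(I;L^r)}\lesssim\big(\|u\|_{L^a(I;L^r)}+\|\tilde u\|_{L^a(I;L^r)}\big)^{p-1}\|u-\tilde u\|_{L^a(I;L^r)} .
\]
Hence they agree on $I$ if $I$ is short.

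By \eqref{decay}, the smooth dyadic piece of $Q$ at $\la y\ra\sim2^j$ has $\dot H^s$ norm $O(2^{j(s_c-s)})$ for $s=0,1$, and hence for $s=\sigma$. Its $L^r$ norm is $O(2^{j(s_c-\alpha)})$. Thus $Q\in\Hs\cap L^r$, and $U$ is a solution in the above sense.

Under \eqref{variables} we have $e^{-it\Delta}u(t)=S(-\tau)v(\tau)$ and $e^{-it\Delta}f(u)\,dt=S(-\tau)f(v)\,d\tau$. Subtracting the Duhamel formula for $U$, we find that \eqref{NLS} for $v=Q+\e$ is equivalent to
\begin{equation}\label{eqe}
\e=\one_+S(\cdot)(u_0-Q)+\calD\big(V\e+N(\e)\big),\qquad N(\e)=f(Q+\e)-f(Q)-V\e,
\end{equation}
where $\e$ is extended by zero to $\tau<0$. Moreover,
\begin{equation}\label{back}
u(t)-U(t)=e^{it\Delta}S(-\tau)\e(\tau).
\end{equation}

\section{The linearized evolution}\label{s3}

\subsection{Inversion on the whole time axis}
For a matrix-valued function $\chi$ we have
\begin{equation}\label{leibniz}
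\delta_h(\chi g)=\chi(\cdot+h)\,\delta_hg+(\delta_h\chi)g,\qquad \|\delta_h\chi\|_n\lesssim\min\{1,|h|\}\|\chi\|_{W^{1,n}},
\end{equation}
and $\min\{1,|h|\}\in L^2(d\nu)$. H\"older's inequality therefore gives
\begin{equation}\label{product}
\|\chi\|_{E^r\to E^2}+\|\chi\|_{E^2\to E^{r'}}\lesssim\|\chi\|_{W^{1,d/\alpha}} .
\end{equation}
By \eqref{decay}, $|V|+|\nabla V|\lesssim|Q|^{p-1}\lesssim\la y\ra^{-2}$. Write
\[
V=V_1V_2,\qquad V_1=\la y\ra^{-1},\qquad V_2=\la y\ra V .
\]
Both factors lie in $W^{1,d/\alpha}$, because $\alpha<1$. The operator $\calK=V_2\calD V_1$ is bounded on $L^2_\mu E^2$. It is the convolution in time with
\[
K(\tau)=\one_+(\tau)\,V_2\,iS(\tau)V_1 ,
\]
and it is causal: $\one_-\calK\one_+=0$. Note that $K(\tau)$, as an operator on $L^2$, does not depend on $\sigma$.

\begin{lemma}[Splitting of the kernel]\label{split}
For each $\sigma\in(s_c,\alpha)$ and $\eta>0$ we can write $K=K_0+K_1$, where the integral kernel $K_0(\tau,y,y')$ is in $C_c^\infty((0,\infty)\times\RR^{2d})$ and
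\[
\int_0^\infty e^{\mu\tau}\big(\|K_1(\tau)\|_{L^2\to L^2}+\|K_1(\tau)\|_{H^\sigma\to H^\sigma}\big)\,d\tau\le\eta .
\]
\end{lemma}

\begin{proof}
Choose $\chi_j\in C_c^\infty$ with $\|V_j-\chi_j\|_{W^{1,d/\alpha}}\le\delta<1$. Choose $\varphi\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on $[\delta,1/\delta]$. Put $K_0(\tau)=\varphi(\tau)\chi_2\,iS(\tau)\chi_1$. By \eqref{group}, the integral kernel of $S(\tau)$ is smooth in $(\tau,y,y')$ for $\tau>0$, so $K_0$ has the required form. By \eqref{inhom} and \eqref{product},
\[
e^{\mu\tau}\|K(\tau)-K_0(\tau)\|_{E^2\to E^2}\lesssim\big(\delta+1-\varphi(\tau)\big)k(\tau).
\]
The integral of the right side tends to $0$ with $\delta$.
\end{proof}

We write $\calK_j$ for the convolution with $K_j$. We will use the analytic Fredholm theorem \cite[Theorem VI.14]{RS} in the following form. Let $A(z)$ be an analytic family of compact operators on a Hilbert space, defined on a connected open set $O\subset\CC$. If $I-A(z)$ is invertible at one point, then the points where it is not invertible do not accumulate in $O$.

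\begin{lemma}[Invertibility]\label{invert}
There is a set $\calE$ as in Theorem \ref{main} such that, for $\sigma\in(s_c,\alpha)\setminus\calE$, the operator $I-\calK$ is invertible on $L^2_\mu L^2$ and on $L^2_\mu H^\sigma$.
\end{lemma}

\begin{proof}
On the complexification of the real Hilbert space $L^2(\RR^d;\RR^2)$, set
\[
\widehat K(z)=\int_0^\infty e^{-z\tau}K(\tau)\,d\tau,\qquad \Re z>-b(\alpha-s_c).
\]
Fix any $\sigma\in(s_c,\alpha)$. By Lemma \ref{split}, $\widehat K$ is a uniform limit on $\{\Re z\ge-\mu\}$ of functions $\widehat K_0$. Each $\widehat K_0$ is entire with Hilbert--Schmidt values. It is $O(|z|^{-1})$ on that half-plane, by an integration by parts in $\tau$. Hence $\widehat K$ is analytic with compact values, and $\|\widehat K(z)\|\to0$ as $|z|\to\infty$ in each such half-plane. By the analytic Fredholm theorem, each of these half-planes contains only finitely many points at which $I-\widehat K(z)$ is not invertible. Let $\calE$ be the set of $\sigma$ for which the line $\Re z=-b(\sigma-s_c)$ contains such a point. It has the stated finiteness property.

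Let $\sigma\notin\calE$. Then $(I-\widehat K(z))^{-1}$ is bounded on the line $\Re z=-\mu$. After multiplication by $e^{\mu\tau}$ and Fourier transformation in $\tau$, the operator $I-\calK$ becomes multiplication by $I-\widehat K(-\mu+i\xi)$. By Plancherel's theorem it is invertible on $L^2_\mu L^2$. Since $I-\calK$ is a real operator, so is its inverse.

Now let $g\in L^2_\mu H^\sigma$ and $\phi=(I-\calK)^{-1}g$. Apply Lemma \ref{split} with $\eta=\frac12$. Then
\[
\phi=\sum_{j\ge0}\calK_1^j\,(g+\calK_0\phi).
\]
The operator $\calK_0$ is bounded from $L^2_\mu L^2$ to $L^2_\mu H^1$. So the series converges in $L^2_\mu H^\sigma$, and $\|\phi\|_{L^2_\mu H^\sigma}\lesssim\|g\|_{L^2_\mu H^\sigma}$.
\end{proof}

From now on $\sigma\notin\calE$ is fixed.

\subsection{The unstable space}
We define $X_u$ as the space of values at $\tau=0$ of linear solutions coming from $\tau=-\infty$. Precisely, let
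\[
\calA=\{\phi\in L^2_\mu H^\sigma:\ \phi=\one_-\calK\phi\},\qquad J\phi=i\int_{-\infty}^0S(-s)V_1\phi(s)\,ds,\qquad X_u=J\calA .
\]
By \eqref{dual} and \eqref{product}, $X_u\subset\Hs$. The group law gives
\begin{equation}\label{past}
\one_+\calD V_1\phi=\one_+S(\cdot)J\phi\qquad\text{for }\phi\in\calA .
\end{equation}

\begin{lemma}\label{finite}
The spaces $\calA$ and $X_u$ are finite-dimensional.
\end{lemma}

\begin{proof}
The kernel $\one_+(\tau)K_0(\tau-s,y,y')\one_-(s)$ is bounded and compactly supported in $(\tau,s,y,y')$. So $\one_+\calK_0\one_-$ is Hilbert--Schmidt on $L^2_\mu L^2$, and $\one_+\calK\one_-$ is compact by Lemma \ref{split}. Every $\phi\in\calA$ satisfies $(I-\calK)\phi=-\one_+\calK\one_-\phi$. Thus $\calA$ consists of fixed vectors of the compact operator $-(I-\calK)^{-1}\one_+\calK\one_-$.
\end{proof}

\begin{proposition}[Linear estimates]\label{linear}
Let $\zeta\in\Hs$ and $F=\one_+F\in Y'(B^{r'})$. There is a unique pair $(\psi,\e)\in X_u\times Z$ such that
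\begin{equation}\label{eqlin}
\e=\one_+S(\cdot)(\zeta+\psi)+\calD(V\e+F).
\end{equation}
It satisfies
\begin{align}
\|\e\|_Z&\le C_0\big(\|\zeta\|_\Hs+\|F\|_{Y'(B^{r'})}\big),\label{strong}\\
\|\psi\|_\Hs+\|\e\|_{Y(L^r)}&\le C_0\big(\|\zeta\|_\Hs+\|F\|_{Y'(L^{r'})}\big).\label{weak}
\end{align}
Moreover, $S(-\tau)\e(\tau)$ is continuous in $\Hs$ for $\tau\ge0$ and converges as $\tau\to\infty$.
\end{proposition}

\begin{proof}
\underline{Step 1. Existence.} Define
\[
g=\one_+S(\cdot)\zeta+\calD F,\qquad \phi=(I-\calK)^{-1}V_2g,\qquad \e=\one_+(g+\calD V_1\phi).
\]
By Lemmas \ref{free} and \ref{invert} and by \eqref{product},
\begin{equation}\label{both}
\|\e\|_{Y(E^r)}+\|\phi\|_{L^2_\mu E^2}\lesssim\|g\|_{Y(E^r)}\lesssim\|\zeta\|_\Hs+\|F\|_{Y'(E^{r'})} .
\end{equation}
Since $g$ vanishes for $\tau<0$ and $\calK$ is causal, $\one_-\phi\in\calA$. Put $\psi=J\one_-\phi$. We have $V_2\e=\one_+(V_2g+\calK\phi)=\one_+\phi$. Together with \eqref{past}, this gives
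\[
\one_+\calD V_1\phi=\one_+S(\cdot)\psi+\calD V\e ,
\]
and \eqref{eqlin} follows.

\smallskip
\underline{Step 2. Estimates.} As $\calA$ is finite-dimensional, $\|\psi\|_\Hs\lesssim\|\one_-\phi\|_{L^2_\mu L^2}$. So \eqref{both} with $E^n=L^n$ gives \eqref{weak}. For $\tau\ge0$, equation \eqref{eqlin} reads
\[
S(-\tau)\e(\tau)=\zeta+\psi+i\int_0^\tau S(-s)(V\e+F)(s)\,ds .
\]
The $\Hs$ norm of the left side is $e^{\mu\tau}\|\e(\tau)\|_\Hs$, and $\|V\e\|_{Y'(B^{r'})}\lesssim\|\e\|_{Y(B^r)}$. Hence \eqref{dual} and \eqref{both} with $E^n=B^n$ give \eqref{strong}. Continuity and convergence follow from the last assertion of Lemma \ref{free}.

\smallskip
\underline{Step 3. Uniqueness.} Suppose \eqref{eqlin} holds with $\zeta=0$, $F=0$ and $\psi=J\phi_-$, where $\phi_-\in\calA$. Then $\phi=\phi_-+V_2\e$ solves $\phi=\calK\phi$. This holds for $\tau<0$ by causality, and for $\tau>0$ by \eqref{past} and \eqref{eqlin}. Lemma \ref{invert} gives $\phi=0$. Thus $\psi=0$ and $V\e=0$, and then $\e=0$.
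\end{proof}

We write $\psi=\Psi(\zeta,F)$ and $\e=\Gamma(\zeta,F)$. Both maps are linear. Set
\[
P\zeta=-\Psi(\zeta,0),\qquad X_{cs}=\ker P .
\]
If $\zeta\in X_u$ and $F=0$, the pair $(-\zeta,0)$ solves \eqref{eqlin}, so $P\zeta=\zeta$. Therefore $P$ is a bounded projection onto $X_u$, and $\Hs=X_u\oplus X_{cs}$.

\section{Nonlinear stability in \texorpdfstring{$\dot H^\sigma$}{homogeneous Sobolev space}}\label{s4}

\subsection{Nonlinear estimates}

\begin{lemma}\label{nonlinear}
If $\|\e\|_Z\le\rho$ and $\|\tilde\e\|_Z\le\rho$ with $\rho\le1$, then
\[
\|N(\e)\|_{Y'(B^{r'})}\lesssim\rho^{1+\kappa},\qquad \|N(\e)-N(\tilde\e)\|_{Y'(L^{r'})}\lesssim\rho^\kappa\|\e-\tilde\e\|_{Y(L^r)} .
\]
\end{lemma}

\begin{proof}
\underline{Step 1. Pointwise bounds.} For $w\ne0$ and $z\in\CC$, put
\[
\calR(w,z)=f(w+z)-f(w)-f'(w)z,\qquad \Omega(w,z)=|z|^\kappa(|w|+|z|)^{p-1-\kappa}.
\]
Then $\pa_z\calR=f'(w+z)-f'(w)$ and $\pa_w\calR=\pa_z\calR-f''(w)z$, as real differentials. We claim that
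\begin{equation}\label{taylor}
|\pa_z\calR|\lesssim\Omega,\qquad |w|\,|\pa_w\calR|\lesssim\Omega\,|z| .
\end{equation}
If $|z|\le|w|/2$, Taylor's formula bounds the left sides by multiples of $|w|^{p-2}|z|$ and $|w|^{p-2}|z|^2$, and $|w|^{p-2}|z|\lesssim\Omega$. If $|z|>|w|/2$, estimating each term separately gives $|z|^{p-1}$ and $|z|^p$, and $|z|^{p-1}\le\Omega$. This proves \eqref{taylor}.

We have $N(g)=\calR(Q,g)$, so the first bound gives
\[
|N(g)-N(\tilde g)|\lesssim\Omega(Q,|g|+|\tilde g|)\,|g-\tilde g| .
\]
By \eqref{decay}, $|\nabla Q|\lesssim|Q|$, and thus $|Q(y+h)|\sim|Q(y)|$ for $|h|\le1$. To estimate $\delta_hN(g)$, vary first $z$, and then $w$ along the path $Q(y+sh)$, $0\le s\le1$. This gives
\[
|\delta_hN(g)|\lesssim\Omega\big(Q,|g|+|g(\cdot+h)|\big)\big(|\delta_hg|+|h||g|\big),\qquad |h|\le1 .
\]

\underline{Step 2. Integration in space.} Let $\omega(g)=\|g\|_r^\kappa+\|g\|_r^{p-1}$. Since $Q\in L^r$, we have $\|\Omega(Q,g)\|_{r/(p-1)}\lesssim\omega(g)$. Apply H\"older's inequality with $1/r'=p/r$ to the bounds of Step 1, and use $\|\delta_hN\|_{r'}\le2\|N\|_{r'}$ for $|h|>1$. We obtain
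\begin{equation}\label{space}
\|N(g)-N(\tilde g)\|_{r'}\lesssim\big(\omega(g)+\omega(\tilde g)\big)\|g-\tilde g\|_r,\qquad \|N(g)\|_{B^{r'}}\lesssim\omega(g)\|g\|_{B^r} .
\end{equation}

\underline{Step 3. Integration in time.} Let $g_\ell(y)$ be the average of $g$ over the ball of radius $\ell$ centered at $y$. The Young and Sobolev inequalities give $\|g_\ell\|_r\lesssim\ell^{\sigma-\alpha}\|g\|_\Hs$. The Cauchy--Schwarz inequality in $h$ gives $\|g-g_\ell\|_r\lesssim\ell^\sigma[g]_r$. Optimizing in $\ell$, we get
\[
\|g\|_r\lesssim\|g\|_\Hs^{1-\theta}[g]_r^\theta .
\]
Since $a\theta=q$, it follows that
\begin{equation}\label{La}
\|\e\|_{L^a_\mu L^r}\lesssim\|\e\|_Z .
\end{equation}
Let $\beta=a/(p-1)$. As $\e$ vanishes for $\tau<0$ and $\mu>0$, \eqref{La} also controls the unweighted norms $\|\e\|_{L^cL^r}$ for $c=a$ and $c=\kappa\beta\le a$. Hence $\|\omega(\e)\|_{L^\beta(\RR)}\lesssim\rho^\kappa$, and likewise for $\tilde\e$. By \eqref{exponents}, $1/q'=1/\beta+1/q$. H\"older's inequality in time, applied to \eqref{space}, now gives both estimates, in the norms of $L^{q'}_\mu B^{r'}$ and $L^{q'}_\mu L^{r'}$ respectively.
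\end{proof}

\subsection{Finite-codimensional stability}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{Step 1. Contraction.} Let $\zeta\in X_{cs}$ be small and put $\rho=2C_0\|\zeta\|_\Hs$. Give the ball $\{\|\e\|_Z\le\rho\}$ the metric of $Y(L^r)$. This ball is complete. Indeed, a Cauchy sequence has a subsequence converging in $L^r$ for almost every $\tau$, and the bound in $Z$ passes to the limit by Fatou's lemma.

By \eqref{strong}, \eqref{weak} and Lemma \ref{nonlinear}, the map $\e\mapsto\Gamma(\zeta,N(\e))$ sends this ball into itself and has Lipschitz constant $O(\rho^\kappa)$. Let $\e_\zeta$ be its fixed point. Since $\Psi(\zeta,0)=0$, we may set
\[
\Phi(\zeta)=\Psi(\zeta,N(\e_\zeta))=\Psi(0,N(\e_\zeta)).
\]
Clearly $\Phi(0)=0$.

\smallskip
\underline{Step 2. Proof of (i).} Take small $\zeta,\tilde\zeta\in X_{cs}$, and now let $\rho=2C_0(\|\zeta\|_\Hs+\|\tilde\zeta\|_\Hs)$. By \eqref{weak} and Lemma \ref{nonlinear},
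\begin{align*}
\|\e_\zeta-\e_{\tilde\zeta}\|_{Y(L^r)}&\lesssim\|\zeta-\tilde\zeta\|_\Hs+\rho^\kappa\|\e_\zeta-\e_{\tilde\zeta}\|_{Y(L^r)},\\
\|\Phi(\zeta)-\Phi(\tilde\zeta)\|_\Hs&\lesssim\rho^\kappa\|\e_\zeta-\e_{\tilde\zeta}\|_{Y(L^r)} .
\end{align*}
Absorbing the last term of the first line gives \eqref{lip}.

\smallskip
\underline{Step 3. Proof of (ii) and (iii).} The function $\e=\e_\zeta$ solves \eqref{eqe} with $u_0=Q+\zeta+\Phi(\zeta)$. By Proposition \ref{linear} and \eqref{La}, the corresponding $u$ belongs to the class of Section \ref{s22}. It is therefore the solution of \eqref{NLS} on $[0,T)$. Since $e^{-\mu\tau}=(2b(T-t))^{(\sigma-s_c)/2}$, the bound $\|\e\|_Z\le2C_0\|\zeta\|_\Hs$ gives \eqref{rate}. In particular,
\[
\|u(t)\|_\Hs=e^{\mu\tau}\|Q+\e(\tau)\|_\Hs\to\infty\qquad\text{as }t\to T .
\]
By Proposition \ref{linear}, $S(-\tau)\e(\tau)$ has a limit $\e_+$ in $\Hs$. Then \eqref{back} gives (iii) with $u_*=e^{iT\Delta}\e_+$.

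\smallskip
\underline{Step 4. Proof of (iv).} We have $V\in L^\infty\cap W^{1,d/\sigma}$, so $V$ is bounded on $\Hs$ by \eqref{leibniz} and the Sobolev inequality. Hence $L$ generates a strongly continuous group on $\Hs$. Its orbits are the continuous solutions of the linear Duhamel equation.

Let $\psi=J\phi$ with $\phi\in\calA$, and put $\e=\calD V_1\phi$. For $\tau\le0$ we have $V_2\e=\phi$, so
\[
S(-\tau)\e(\tau)=i\int_{-\infty}^\tau S(-s)V\e(s)\,ds .
\]
By Lemma \ref{free}, $\e(\tau)=e^{\tau L}\psi$ for $\tau\le0$, and $e^{\mu\tau}\|\e(\tau)\|_\Hs\to0$ as $\tau\to-\infty$. Also, $\one_-\phi(\cdot+\tau)\in\calA$ for $\tau\le0$, and $J$ maps this function to $\e(\tau)$. Thus $X_u$ is invariant under $e^{\tau L}$ for $\tau\le0$, and so for all $\tau$, being finite-dimensional. The decay at $-\infty$ shows that every eigenvalue of $L|_{X_u}$ has real part greater than $-\mu$.

For $\zeta\in X_{cs}$, Proposition \ref{linear} with $F=0$ gives $\|e^{\tau L}\zeta\|_\Hs\lesssim e^{-\mu\tau}\|\zeta\|_\Hs$ for $\tau\ge0$. No nonzero orbit in $X_u$ is $O(e^{-\mu\tau})$ as $\tau\to\infty$. So $X_{cs}$ consists exactly of the data whose orbit has this decay, and it is invariant. By the Laplace transform formula for the resolvent, $L|_{X_{cs}}$ has no spectrum in $\{\Re z>-\mu\}$. This proves (iv).
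\end{proof}

\subsection{Finite energy data and conditional stability}

\begin{proof}[Proof of Corollary \ref{cor}]
For small $w\in\Hs$, we have $Q+w\in\calM$ if and only if
\[
\Theta(w):=Pw-\Phi(w-Pw)=0 .
\]
By \eqref{lip}, $\Theta-P$ has Lipschitz constant $O(\rho^\kappa)$ on the ball of radius $\rho$.

(i) By density, there is a subspace $\tilde X\subset C_c^\infty$ which $P$ maps bijectively onto $X_u$. For small $w$, the map $g\mapsto g-(P|_{\tilde X})^{-1}\Theta(w+g)$ is a contraction of a fixed small ball of $\tilde X$. Its fixed point $g(w)$ is the only solution of $\Theta(w+g)=0$ in that ball. It is Lipschitz in $w\in\Hs$, with $g(0)=0$. Choose $v\in C_c^\infty$ close to $Q$ in $\Hs$. Then $u_1=v+g(v-Q)$ lies in $\calM\cap C_c^\infty$. We have $H^1=\tilde X\oplus(X_{cs}\cap H^1)$, and near $u_1$ the set $\calM\cap H^1$ is the graph
\[
\{u_1+h+g(u_1+h-Q):\ h\in X_{cs}\cap H^1\text{ small}\}.
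\]

(ii) For $\xi=(\lambda_0-1,x_0,\gamma_0)$ near $0$, let $G_\xi v=e^{i\gamma_0}\lambda_0^mv(\lambda_0\cdot+x_0)$. These operators are uniformly bounded and strongly continuous on $\Hs$. The hypothesis puts $iQ$, $\Lambda Q$ and $\pa_jQ$ in $\Hs$. So $\xi\mapsto G_\xi Q$ is $C^1$ into $\Hs$, and its differential at $0$ has range $X_u$. Let $A:X_u\to\RR^{d+2}$ be a right inverse of this differential. For small $\psi\in X_u$,
\[
\Theta(G_{A\psi}u_0-Q)=\psi+o(\|\psi\|_\Hs)+O(\|u_0-Q\|_\Hs).
\]
Hence the continuous map $\psi\mapsto\psi-\Theta(G_{A\psi}u_0-Q)$ preserves the closed ball of radius $C\|u_0-Q\|_\Hs$ in $X_u$, for a suitable constant $C$. By Brouwer's theorem it has a fixed point $\psi$, and then $G_{A\psi}u_0\in\calM$.
\end{proof}

\end{document}
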